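\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\dd}{\mathrm d}
\newcommand{\br}{\bar\rho}
\newcommand{\bk}{\bar\kappa}
\newcommand{\lo}{u_{\mathrm{lo}}}
\newcommand{\hi}{u_{\mathrm{hi}}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\im}{Im}

\title[Exclusion with local resetting]{Symmetric versus asymmetric exclusion with local resetting\\ and the exactness of mean-field theory}
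\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer the question of Pelizzola, Pretti and Zamparo whether mean-field theory is asymptotically exact for exclusion processes with local resetting. For symmetric hopping it is: on every finite graph, for all rates and at all times, the true and the mean-field density profiles differ by at most $2$ in $\ell^1$. For totally asymmetric hopping on a ring it is not. We prove the hydrostatic limit in all resetting regimes. The limit is the mean-field profile for small and for large resetting, but differs from it for intermediate resetting at high density. The proofs rest on a Feynman--Kac representation of the mean-field error, on the fact that resetting preserves the strong Rayleigh property, and on monotone couplings.
\end{abstract}
\maketitle

\noindent\emph{keywords:} exclusion process; local resetting; mean-field approximation; Markov chains with killing and rebirth; strong Rayleigh property; hydrostatic limit.

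\tableofcontents

\section{Introduction and main results}\label{S1}

Markov processes with resetting are used to model search strategies, randomised algorithms, and the unbinding and rebinding of molecules, see \cite{EM11,EMS20}. In a system of many particles, resetting can act in two ways. Under \emph{global} resetting, the entire configuration is restored at once, and a renewal argument reduces the model to the one without resetting (as in \cite{BKP19}). Under \emph{local} resetting, every particle tries to return to a distinguished site on its own, and the other particles may prevent it from doing so. The renewal structure is then lost. The basic example is the exclusion process with local resetting, introduced by Miron and Reuveni \cite{MR21}; see \cite{NG23} for a review.

Let $V$ be a finite set and $1\le N<|V|$. The \emph{exclusion process with local resetting} is the Markov chain $(\eta_t)_{t\ge0}$ on $\{\eta\in\{0,1\}^V:\sum_x\eta(x)=N\}$ in which a particle at $x$ moves to a vacant site $y$ at rate
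\[
 p(x,y)\coloneqq c(x,y)+r(y).
\]
Here, $c$ is an irreducible family of \emph{hopping rates}, and the \emph{resetting rates} $r(y)\ge0$ do not all vanish. We speak of a \emph{single origin} if $r(y)=0$ except at one site $o$, and then write $r$ for $r(o)$. Each particle is reset at the configuration-dependent rate
\[
 \kappa(\eta)\coloneqq\sum_y r(y)\bigl(1-\eta(y)\bigr).
\]
We are interested in the \emph{density profile} $\rho_t(x)\coloneqq\E[\eta_t(x)]$ and in its stationary version $\rho$. The evolution of $\rho_t$ involves two-point correlations. Discarding them gives the \emph{mean-field equation}
\begin{equation}\label{MF}
 \dot v_t=F(v_t),\qquad
 F(v)(x)\coloneqq\sum_{y}\Bigl[p(y,x)v(y)\bigl(1-v(x)\bigr)-p(x,y)v(x)\bigl(1-v(y)\bigr)\Bigr],
\end{equation}
whose flow leaves $\mathcal K\coloneqq\{v\in[0,1]^V:\sum_x v(x)=N\}$ invariant.

Two cases have received most attention. Both live on the ring $V=\{0,\dots,L-1\}$ with the single origin $0$. In the \emph{symmetric} case, $c(x,x\pm1)=1$. In the \emph{totally asymmetric} case (or \emph{TASEP} for short), $c(x,x+1)=1$. Rates that are not listed are zero. Miron and Reuveni \cite{MR21} solved the stationary mean-field equation in the symmetric case and found close agreement with simulations. Pelizzola, Pretti and Zamparo \cite{PPZ21} let $r$ depend on $L$, treated both cases, and found the same agreement. They suggested that the mean-field profiles are exact as $L\to\infty$ (for the TASEP, outside a microscopic region around the origin), and asked for a rigorous assessment of whether, and to what extent, this is true. Miron \cite{Mir22} gave further numerical evidence in the symmetric case and noted that the agreement lacks an explanation. An analogous conjecture for open boundaries is made in \cite{PP22}. We know of no earlier rigorous result on these profiles.

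To describe the prediction for the TASEP, put $f(b)\coloneqq b(1-b)$, and let $\lo(j)\le\frac12\le\hi(j)$ be the two solutions of $f(b)=j$ for $j\in[0,\frac14]$.

\begin{definition}\label{def:adm}
A profile $u\colon(0,1)\to(0,1]$ is \emph{admissible} if there are $a>0$, $s\in[0,1]$, and a Lipschitz function $J\colon[0,1]\to[0,\frac14]$ such that
\[
 J'=-au\ \text{ a.e.},\qquad u=\lo(J)\text{ on }(0,s),\qquad u=\hi(J)\text{ on }(s,1),
\]
and $J(0)=\frac14$ in case $0<s<1$. We call $\int_0^1u$ the \emph{mass} of $u$ and write
\[
 J_+\coloneqq J(0),\quad J_-\coloneqq J(1),\quad u_+\coloneqq u(0+),\quad u_-\coloneqq u(1-),\quad m\coloneqq\min(u_+,u_-).
\]
\end{definition}

Thus $J$ is the current, $s$ is the position of a shock, and the signs refer to the two sides of the origin. Note that $u_-<u_+\le\frac12$ if $s=1$, whereas $\frac12\le u_+<u_-$ if $s<1$.

Suppose that $N/L\to\br\in(0,1)$ and $rL\to\lambda\in[0,\infty]$. The stationary profile predicted in \cite{PPZ21} is constant if $\lambda=0$. Otherwise, it is an admissible profile of mass $\br$, selected by a condition at the origin. For $\lambda=\infty$, this condition is $J_-=0$. For $0<\lambda<\infty$ and in the high-density phase $s=0$, it is
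\begin{equation}\label{PPZ}
 a=\lambda(1-u_-),
\end{equation}
see \cite[Eqs.~(16) and (28)]{PPZ21}.

The true condition involves an infinite system. For $\alpha>0$ and $k\in[0,1]$, let $\xi^k$ be the TASEP on $\Z$ with a \emph{source}, which sets $\xi^k(0)$ to $1$ at rate $\alpha$. We start it from the Bernoulli product measure $\Ber(k)$. The process is monotone and dominates the TASEP without source, for which $\Ber(k)$ is stationary. Hence its law increases with time to a stationary law $\nu_k$. We denote the currents on the two sides of the source by
\[
 j_+(k)\coloneqq\nu_k\bigl(\xi(0)=1,\ \xi(1)=0\bigr),\qquad
 j_-(k)\coloneqq\nu_k\bigl(\xi(-1)=1,\ \xi(0)=0\bigr).
\]
The balance of fluxes at the origin reads
\begin{equation}\label{balance}
 j_+(k)-j_-(k)=\alpha\,\nu_k\bigl(\xi(0)=0\bigr).
\end{equation}

\subsection{Main results}
In the symmetric case, no limit has to be taken and the geometry plays no role. Let $\Delta h(x)\coloneqq\sum_yc(x,y)(h(y)-h(x))$. For a single origin and $a>0$, let $g_a\coloneqq a(a-\Delta)^{-1}\delta_o$ be the stationary law of one walker that is reset to $o$ at rate $a$, and let $g_0$ be the uniform law. By the spectral theorem, $g_a(o)$ is continuous and increasing in $a$. So, for $1\le M\le|V|$, there is a unique $a_M\ge0$ with
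\begin{equation}\label{aM}
 M g_{a_M}(o)=1-a_M/r.
\end{equation}

\begin{theorem}\label{thm:sym}
Assume that $c(x,y)=c(y,x)$ for all $x,y\in V$.
\begin{itemize}
\item[\bf A.] If $\eta_0$ is deterministic and $v_0=\eta_0$, then $\sum_x|\rho_t(x)-v_t(x)|\le2$ for all $t\ge0$. Equation~\eqref{MF} has a unique stationary solution $v\in\mathcal K$, and
\[
 \sum_{x\in V}|\rho(x)-v(x)|\le2 .
\]
Under the stationary law, for all $A\subseteq V$ and $z>0$,
\begin{equation}\label{hoeff}
 \P\Bigl(\Bigl|\sum_{x\in A}\bigl(\eta(x)-v(x)\bigr)\Bigr|\ge1+z\Bigr)\le2e^{-2z^2/N}.
\end{equation}
\item[\bf B.] For a single origin, $v=Ng_{a_N}$ and $a_{N+1}\le r(1-\rho(o))\le a_N$. If, in addition, the weighted graph $(V,c)$ is vertex-transitive, then $\max_x|\rho(x)-v(x)|\le2/N$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:asym}
Consider the stationary TASEP with local resetting on the ring, with $N/L\to\br\in(0,1)$ and $rL\to\lambda\in[0,\infty]$. Then $L^{-1}\sum_x\eta(x)\delta_{x/L}$ converges in probability to $u(x)\,\dd x$ for a deterministic profile $u$.
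\begin{itemize}
\item[\bf A.] If $\lambda=0$, then $u\equiv\br$. If $\lambda=\infty$, then $u$ is the unique admissible profile of mass $\br$ with $J_-=0$. In both cases, $u$ is the mean-field profile.
\item[\bf B.] If $0<\lambda<\infty$, then $u$ is admissible of mass $\br$ and, with $\alpha\coloneqq\lambda\br$,
\begin{equation}\label{defect}
 J_+=j_+(m),\qquad J_-=j_-(m).
\end{equation}
Among the profiles with these properties, $u$ is the unique one that minimises $m$.
\item[\bf C.] For every $\lambda\in(0,\infty)$, there is a $\br_\lambda<1$ such that, for all $\br\in(\br_\lambda,1)$, the profile $u$ has $s=0$ and
\[
 a<\lambda(1-u_-).
\]
In view of \eqref{PPZ}, $u$ is then not the mean-field profile.
\end{itemize}
\end{theorem}

Correlations near the origin were already observed numerically in \cite{PPZ21}. Part~C shows that their effect is macroscopic, because the occupation of the origin sets the resetting rate of every particle. We have no closed formula for $j_\pm$. The situation resembles that of a slow bond, where the macroscopic equation also contains an implicitly defined microscopic quantity \cite{Sep01,Bah04}. These papers, and the hydrostatic limits for open boundaries in \cite{Bah12}, are the closest rigorous precedents for Theorem~\ref{thm:asym}; in them, the defect or the boundary does not act on the rates in the bulk.

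\subsection{Outline of the paper}
Theorem~\ref{thm:sym} is proved in Section~\ref{S2}. The mean-field error is transported by a Markov chain with killing and rebirth, and it is produced at no more than twice the rate at which it is killed. The latter fact requires negative correlations, which we obtain from stable polynomials in Section~\ref{S3}; that section can be read on its own. Section~\ref{S4} sets up the couplings for the TASEP and shows that the stationary profile is concentrated. Section~\ref{S5} contains the proof of Theorem~\ref{thm:asym}. In Section~\ref{S6}, we apply Theorem~\ref{thm:sym} to the ring and confirm the explicit formulas of \cite{MR21,PPZ21}. A last-passage estimate is deferred to the appendix.

\section{Proof of Theorem~\ref{thm:sym}}\label{S2}

In this section and the next, $c$ is symmetric. Let $\HH$ be the open upper half-plane. A polynomial is \emph{stable} if it does not vanish when all its variables lie in $\HH$. Following \cite{BBL09}, the law of $\eta\in\{0,1\}^V$ is \emph{strongly Rayleigh} if its generating polynomial $\E[\prod_xz_x^{\eta(x)}]$ is stable. We rely on the following result, whose proof is given in Section~\ref{S3}.

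\begin{proposition}\label{prop:SR}
If $\eta_0$ is deterministic, the law of $\eta_t$ is strongly Rayleigh for every $t\ge0$. So is the stationary law.
\end{proposition}

In particular, $\Cov(\eta(x),\eta(y))\le0$ for $x\ne y$ under these laws \cite[Thm.~4.9]{BBL09}. We extend $\kappa$ to $\mathcal K$ by the same formula. By the symmetry of $c$,
\begin{equation}\label{Fform}
 F(v)(x)=\Delta v(x)+Nr(x)\bigl(1-v(x)\bigr)-\kappa(v)v(x),\qquad v\in\mathcal K.
\end{equation}

\begin{lemma}\label{lem:error}
For deterministic $\eta_0$, and also in stationarity, $\dot\rho_t=F(\rho_t)+e_t$, where
\[
 e_t(x)\coloneqq\sum_yr(y)\Cov\bigl(\eta_t(x),\eta_t(y)\bigr)\qquad\text{satisfies}\qquad\|e_t\|_1\le2\kappa(\rho_t).
\]
\end{lemma}

\begin{proof}
The generator maps the function $\eta\mapsto\eta(x)$ to $F(\eta)(x)$. The only nonlinear term in \eqref{Fform} is the last one, and $\E[\kappa(\eta_t)\eta_t(x)]=\kappa(\rho_t)\rho_t(x)-e_t(x)$. This gives the equation.

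Since the number of particles is fixed, $\sum_x\Cov(\eta_t(x),\eta_t(y))=0$. All terms with $x\neq y$ are nonpositive, so
\[
 \sum_x\bigl|\Cov\bigl(\eta_t(x),\eta_t(y)\bigr)\bigr|=2\rho_t(y)\bigl(1-\rho_t(y)\bigr)\le2\bigl(1-\rho_t(y)\bigr).
\]
Multiply by $r(y)$ and sum over $y$.
\end{proof}

For $v\in\mathcal K$, consider the Markov chain on $V$ that jumps from $y$ to $x$ at rate $c(y,x)+r(y)v(x)$. In words, it hops according to $c$ and, at rate $Nr(y)$, is reborn at a site drawn from $v/N$. Its forward generator is
\[
 Q_vw(x)\coloneqq\Delta w(x)-Nr(x)w(x)+v(x)\sum_yr(y)w(y).
\]

\begin{lemma}\label{lem:kill}
For $v,v'\in\mathcal K$, one has $F(v')-F(v)=\bigl(Q_v-\kappa(v')\bigr)(v'-v)$.
\end{lemma}

\begin{proof}
With $w\coloneqq v'-v$, we have $\kappa(v')v'-\kappa(v)v=\kappa(v')w-v\sum_yr(y)w(y)$. Insert this into \eqref{Fform}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}~A]
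By the two lemmas, $w_t\coloneqq\rho_t-v_t$ solves $\dot w_t=(Q_{v_t}-\kappa(\rho_t))w_t+e_t$ with $w_0=0$. Let $S_{\tau,t}$ be the propagator of the time-inhomogeneous chain with forward generators $Q_{v_t}$; it is a contraction of $\ell^1$. We obtain the Feynman--Kac representation
\[
 w_t=\int_0^t\exp\Bigl(-\int_\tau^t\kappa(\rho_\sigma)\,\dd\sigma\Bigr)S_{\tau,t}\,e_\tau\,\dd\tau .
\]
As $\|e_\tau\|_1\le2\kappa(\rho_\tau)$, it follows that $\|w_t\|_1\le2\bigl(1-\exp(-\int_0^t\kappa(\rho_\sigma)\,\dd\sigma)\bigr)\le2$.

For small $\varepsilon>0$, the map $v\mapsto v+\varepsilon F(v)$ sends $\mathcal K$ into itself. So $F$ has a zero $v\in\mathcal K$ by Brouwer's theorem. Every zero $v'$ has $\kappa(v')>0$. Indeed, otherwise \eqref{Fform} gives $\Delta v'=0$, so that $v'\equiv N/|V|<1$, which is incompatible with $\kappa(v')=0$. For $\gamma>0$, the resolvent $(\gamma-Q_v)^{-1}$ exists and has $\ell^1$-norm $1/\gamma$. Hence Lemma~\ref{lem:kill} yields $v'=v$.

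For the stationary profile, $\kappa(\rho)>0$ by irreducibility, and the two lemmas give $\rho-v=(\kappa(\rho)-Q_v)^{-1}e$. Therefore $\|\rho-v\|_1\le2$.

Finally, put $z_x=z$ for $x\in A$ and $z_x=1$ otherwise in the generating polynomial. By Hurwitz's theorem, the result is a real polynomial of degree at most $N$ without zeros in $\HH$, so all its zeros are real. Thus $\sum_{x\in A}\eta(x)$ is distributed as a sum of at most $N$ independent Bernoulli variables. Its mean is within $1$ of $\sum_{x\in A}v(x)$, because $\rho$ and $v$ have the same total mass. Now \eqref{hoeff} is Hoeffding's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}~B]
For a single origin, $F(v)=0$ reads $(a-\Delta)v=Na\delta_o$ with $a=r(1-v(o))$. This gives $v=Ng_{a_N}$.

The matrix $G_a\coloneqq a(a-\Delta)^{-1}$ is symmetric and stochastic. If $T_y$ denotes the hitting time of $y$ for the walk generated by $\Delta$, the strong Markov property yields
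\begin{equation}\label{FK}
 G_a(x,y)=\E_x\bigl[e^{-aT_y}\bigr]\,G_a(y,y)\le G_a(y,y).
\end{equation}
For $y=o$, this expresses ratios of stationary weights of a chain with reset through a killed chain; see \cite[Prop.~3.1]{BCDW24} for a relation of this type without reversibility.

Put $\bk\coloneqq r(1-\rho(o))$ and $g\coloneqq g_{\bk}$. The stationary error $e$ has total mass zero, equals $\bk\rho(o)$ at $o$, and is nonpositive elsewhere. So $e=\bk\rho(o)(\delta_o-q)$ for a probability vector $q$. Solving $(\bk-\Delta)\rho=N\bk\delta_o+e$, we get
\begin{equation}\label{rhorep}
 \rho=Ng+\rho(o)\,(g-G_{\bk}q).
\end{equation}
By \eqref{FK}, $0\le G_{\bk}q(o)\le g(o)$, whence
\begin{equation}\label{sandwich}
 Ng(o)\le\rho(o)=1-\bk/r\le(N+1)g(o).
\end{equation}
Since $a\mapsto Mg_a(o)+a/r$ is strictly increasing, comparison with \eqref{aM} gives $a_{N+1}\le\bk\le a_N$.

Now let $(V,c)$ be vertex-transitive. By \eqref{FK}, all entries of $G_{\bk}$ lie in $[0,g(o)]$, so $|\rho-Ng|\le g(o)$ by \eqref{rhorep}. As $a_N\ge\bk$, the matrix $G_{a_N}-G_{\bk}$ is positive semidefinite. Its diagonal is constant, and therefore bounds the modulus of all its entries. Consequently,
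\[
 |v(x)-Ng(x)|\le v(o)-Ng(o)\le\rho(o)-Ng(o)\le g(o).
\]
It remains to note that $g(o)\le1/N$ by \eqref{sandwich}.
\end{proof}

\section{Stable polynomials and resetting}\label{S3}

Borcea, Br\"and\'en and Liggett proved that the symmetric exclusion process on a finite set preserves the strong Rayleigh property \cite[Prop.~5.1]{BBL09}. Wagner \cite{Wag11} added independent creation and annihilation of particles. Asymmetric jumps destroy the property in general, and resetting is asymmetric. What helps us is that the particle to be reset is chosen uniformly from a fixed number of particles.

\begin{lemma}\label{lem:reset}
Fix $y\in V$ and $\theta\in(0,1]$. Let $\eta$ have exactly $N$ particles and a strongly Rayleigh law. If $y$ is vacant, then, with probability $1-\theta$, move a uniformly chosen particle to $y$. The resulting law is again strongly Rayleigh.
\end{lemma}

\begin{proof}
Write the generating polynomial of $\eta$ as $P=P_0+z_yP_1$, where $P_0$ and $P_1$ do not depend on $z_y$. If $P_0\equiv0$, nothing changes. Otherwise, $P_0$ is stable by Hurwitz's theorem, and the new generating polynomial is
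\[
 \widetilde P=\theta P_0+z_y\Bigl(P_1+\frac{1-\theta}N\sum_{x\ne y}\partial_xP_0\Bigr).
\]
Fix $z_x\in\HH$ for all $x\ne y$. Stability of $P$ says that $P_1/P_0\ne-1/z_y$ for all $z_y\in\HH$. Since $-1/z_y$ ranges over $\HH$, this means that $\im(P_1/P_0)\le0$.

As a function of $z_x$ alone, $P_0$ is affine and has no zero in $\HH$. So $\partial_xP_0/P_0$ is either $0$ or of the form $1/(z_x-\zeta)$ with $\im\zeta\le0$. In both cases, its imaginary part is nonpositive. For $z_y\in\HH$, we conclude that
\[
 \im\frac{\widetilde P}{z_yP_0}\le\theta\,\im\frac1{z_y}<0 .
\]
Hence $\widetilde P\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:SR}]
The generator is the sum of the symmetric exclusion generator and, for each $y$, the generator of the resets to $y$. The semigroup of the former preserves the strong Rayleigh property by the result just quoted. That of the latter acts at time $t$ as in Lemma~\ref{lem:reset}, with $\theta=e^{-Nr(y)t}$. Point masses are strongly Rayleigh, and the property passes to limits by Hurwitz's theorem. Trotter's product formula therefore gives the first assertion, and $t\to\infty$ gives the second.
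\end{proof}

\section{Couplings and concentration}\label{S4}

We now turn to the TASEP in the setting of Theorem~\ref{thm:asym}, and assume $\lambda>0$ until further notice. The process $\eta$ is stationary unless an initial state is specified, and $L$ is large. The letter $C$ denotes constants that do not depend on $L$. Put
\[
 \bk\coloneqq\E[\kappa(\eta)],\qquad J_x\coloneqq\E\bigl[\eta(x)(1-\eta(x+1))\bigr],\quad0\le x\le L-1.
\]
Stationarity gives
\begin{equation}\label{currents}
 J_{x-1}-J_x=\E[\kappa(\eta)\eta(x)]\in[0,\bk]\quad(1\le x\le L-1),\qquad J_0-J_{L-1}=N\bk\le1 .
\end{equation}
In particular, $\bk\le C/L$, even if $\lambda=\infty$.

A \emph{refill} is a transition in which the origin becomes occupied. By Lemma~\ref{lem:refill}, from any initial state, the first $L-N$ refills take expected time at most $CL$. With probability at least $\frac12$, they thus occur by time $2CL$. The stationary rate of refills equals $J_0$, and is at most $(1+rN)\P(\eta(0)=0)=(1+1/(rN))N\bk$. Consequently,
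\begin{equation}\label{positive}
 \liminf_{L\to\infty}J_0>0\qquad\text{and}\qquad\liminf_{L\to\infty}L\bk>0 .
\end{equation}

\subsection{Neighbouring configurations}
Two configurations are \emph{neighbours} if they differ in the position of one particle. We couple the processes started from neighbours $\eta,\eta'$ as follows. Both use the same rate-$1$ clock on each bond. Each of the $N-1$ common particles carries a resetting clock of rate $r$, and the two unmatched particles share one further such clock.

The two copies remain neighbours until they coalesce. For hops, this is the usual property of the basic coupling. If a common particle at $x$ is reset in one copy only, then the unmatched particle of the other copy sits at the origin, and afterwards it is the one at $x$ that is unmatched. Finally, if the shared clock rings while the origin is vacant in at least one copy, the copies coalesce. Let $d_t(\eta,\eta')$ be the probability that they have not coalesced by time $t$.

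\begin{lemma}\label{lem:slow}
For all neighbours $\eta,\eta'$ and all $t\ge0$, one has $d_t(\eta,\eta')\le Ce^{-t/(CL)}$.
\end{lemma}

\begin{proof}
While the origin of the first copy is vacant, refills occur at a rate of at most $1+rN$, to which the shared clock contributes $r$. So the probability that $L-N$ refills occur without coalescence is at most $(1-r/(1+rN))^{L-N}$, which is bounded away from $1$. By Lemma~\ref{lem:refill} and Markov's inequality, $d_{KL}$ is then bounded away from $1$ for a sufficiently large constant $K$, uniformly in $L,\eta,\eta'$. Iterate with the help of the Markov property.
\end{proof}

Most pairs that differ by a single hop coalesce much faster. Let $\eta^x$ arise from $\eta$ by the hop from $x$ to $x+1$, and put
\[
 D_T\coloneqq\E\sum_x\eta(x)\bigl(1-\eta(x+1)\bigr)\,d_T(\eta,\eta^x).
\]

\begin{lemma}\label{lem:fast}
$\lim_{T\to\infty}\limsup_{L\to\infty}D_T/L=0$.
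\end{lemma}

\begin{proof}
We first switch off resetting and fix the initial state $\eta$. Let $h_t(y)$ be the number of jumps across the bond $(y,y+1)$ up to time $t$. When the clock of this bond rings, $h(y)$ is replaced by
\[
 \min\bigl\{h(y-1)+\eta(y),\ h(y+1)+1-\eta(y+1)\bigr\}.
\]
This update commutes with pointwise minima and with the addition of constants, which is the envelope property used in \cite{Sep99}. The process started from $\eta^x$ is described by the same update, applied to $h^x_0=\delta_x$ instead of $h_0=0$. Hence $h^x_t-h_t$ is the indicator of a set $A^x_t$ of bonds. Since $\min(\delta_x,\delta_{x'})=0$ for $x\ne x'$, the sets $A^x_t$ are pairwise disjoint. So at most $L/K$ of them have more than $K$ elements.

If the pair $(\eta,\eta^x)$ has not coalesced by time $t$, then $A^x_t$ is an arc that joins the two unmatched particles. Suppose that $|A_t^x|\le K$. With probability at least some $\delta(K)>0$, during the next unit of time the two bonds adjacent to the arc stay idle, while the clocks within the arc push all its particles to its right end. Both copies have the same number of particles on the arc, so they then coalesce. The expected number $n_t\le L$ of pairs that have not coalesced is thus nonincreasing, and satisfies $n_t-n_{t+1}\ge\delta(K)(n_t-L/K)$. For integer $T$, summation gives
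\begin{equation}\label{nT}
 \frac{n_T}L\le\frac1K+\frac1{\delta(K)T}.
\end{equation}

Now restore resetting, and let $x$ be at distance more than $R+2$ from the origin. With probability at least $1-2(1-e^{-T})^R$, there is a bond that is idle during $[0,T]$ among the $R$ bonds on either side of $(x,x+1)$. Between these two bonds, both copies evolve as without resetting, until the first copy resets a particle from there. By stationarity, this happens before time $T$ with probability at most $(2R+2)T\bk$, which tends to $0$. Letting $L\to\infty$ and then $R\to\infty$, we see that $\limsup_LD_T/L$ is bounded by the right-hand side of \eqref{nT}. Let $T\to\infty$ and then $K\to\infty$.
\end{proof}

\begin{proposition}\label{prop:conc}
Uniformly in $A\subseteq V$, one has $\Var\bigl(\sum_{x\in A}\eta(x)\bigr)=o(L^2)$.
\end{proposition}

\begin{proof}
Let $\Psi(\eta)\coloneqq\sum_{x\in A}\eta(x)$, and let $(P_t)$ and $q(\eta,\eta')$ be the semigroup and the jump rates of the process. Differentiating $\E[(P_t\Psi)^2]$ with respect to $t$ gives
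\[
 \Var(\Psi)=\int_0^\infty\E\sum_{\eta'}q(\eta,\eta')\bigl(P_t\Psi(\eta')-P_t\Psi(\eta)\bigr)^2\,\dd t .
\]
Every transition leads to a neighbour, so the square is at most $d_t(\eta,\eta')$. The total rate of hops is at most $L$, and the mean total rate of resets is $N\bk\le1$. For $t\ge T$, Lemma~\ref{lem:slow} and the Markov property give $d_t\le Cd_Te^{-(t-T)/(CL)}$. Hence
\[
 \Var(\Psi)\le(L+1)T+CL(D_T+1),
\]
and Lemma~\ref{lem:fast} completes the proof.
\end{proof}

\subsection{Comparison with processes on $\Z$}\label{ss:window}
We will use three classical facts about the TASEP on $\Z$ without source. The first is its hydrodynamic limit \cite{Ros81,Rez91}, in the Hopf--Lax form of \cite{Sep99}. The other two are due to Liggett, see \cite{Lig76} and \cite[Sec.~VIII.3]{Lig85}.
\begin{itemize}
\item[(H)] Suppose that the initial empirical measures, on the scale $L$, converge vaguely in probability to $u(x)\,\dd x$, and let $U(x)\coloneqq\int_0^x(u-\frac12)$. Then the number of jumps from site $\lfloor Lx\rfloor$ up to time $Lt$, divided by $L$, converges in probability to
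\[
 \Phi(x,t)\coloneqq\min_{|y-x|\le t}\Bigl\{U(x)-U(y)+\frac t4+\frac{(x-y)^2}{4t}\Bigr\}.
\]
The empirical measure at time $Lt$ converges to the entropy solution of $\partial_tu+\partial_xf(u)=0$.
\item[(L1)] Every translation-invariant stationary law is a mixture of the measures $\Ber(b)$.
\item[(L2)] Under every translation-invariant stationary law of the basic coupling, the two configurations are almost surely ordered.
\end{itemize}
The number of jumps in (H) is dominated by a Poisson variable, so the convergence holds in mean as well. Under the basic coupling started from $\Ber(b)\otimes\Ber(k)$, the density of sites that are occupied only in the second copy is nonincreasing in time. Applying (L2) to a Ces\`aro limit shows that
\begin{equation}\label{order}
 \text{this density decreases to }(k-b)^+.
\end{equation}

To transfer these facts to the ring, fix $x\in[0,1)$ and a small $t>0$. Let $W$ and $W'$ consist of the sites within distance $3tL$ and $tL$, respectively, of $\lfloor Lx\rfloor$, and regard them as subsets of $\Z$. If $x\ne0$, we take $t$ so small that $W$ avoids the origin. In the \emph{window coupling}, $\eta$ and a process $\xi$ on $\Z$ use the same clocks on the bonds of $W$ during $[0,tL]$. A site of $W$ carries a \emph{positive} (\emph{negative}) \emph{discrepancy} if it is occupied in $\eta$ only (in $\xi$ only).

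Hops within $W$ move discrepancies by one step or annihilate two of opposite sign, but create none. Discrepancies created at the ends of $W$ reach $W'$ by time $tL$ only with a probability that is exponentially small in $L$, and we may ignore them. The removal of a particle from $W$ by a reset creates at most one discrepancy, and
\begin{equation}\label{removals}
 \E\bigl[\text{number of removals from $W$ during }[0,tL]\bigr]\le|W|\,tL\,\bk\le Ct^2L .
\end{equation}
Any other new discrepancy is created at the origin. Finally, the numbers of jumps of $\eta$ and of $\xi$ across a bond differ by the signed sum of the net crossings of the discrepancies, and each net crossing is $-1$, $0$, or $1$.

\section{Proof of Theorem~\ref{thm:asym}}\label{S5}

By \eqref{currents}, every subsequence has a further subsequence along which $\rho(\lfloor L\,\cdot\,\rfloor)$ converges weakly to some $u\colon(0,1)\to[0,1]$, $L\bk$ converges to some $a$, and $J_{\lfloor L\,\cdot\,\rfloor}$ converges uniformly on $[0,1)$ to a Lipschitz function $J$. By Proposition~\ref{prop:conc}, the empirical measure then converges in probability to $u(x)\,\dd x$. We call such a $u$ a \emph{limit point}, extend it periodically, and work along the corresponding subsequence. Our task is to show that there is only one limit point, and to identify it.

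\subsection{The profile in the bulk}

\begin{proposition}\label{prop:adm}
Every limit point is admissible of mass $\br$, with the above $a$ and $J$.
\end{proposition}

\begin{proof}
We first show that $J'=-au$. For $0\le x<y\le L-1$, let $Y\coloneqq L^{-1}\sum_{x<z\le y}\eta(z)$, so that $J_x-J_y=L\,\E[\kappa(\eta)Y]$. Put $\varphi\coloneqq|Y-\E Y|$ and apply the generator to $(1-\eta(0))\varphi$. The resets contribute $-N\kappa(\eta)\varphi$. The hop into the origin contributes a nonpositive amount, the hop out of it at most $\varphi+1/L$, and all other hops together at most $2/L$. By stationarity and Proposition~\ref{prop:conc},
\[
 N\,\E[\kappa(\eta)\varphi]\le\E[\varphi]+3/L\longrightarrow0 .
\]
Hence $J_x-J_y=L\bk\,\E[Y]+o(1)$, as required.

Next, use the window coupling at $x\in(0,1)$, with $\xi$ the TASEP started from the periodic extension of $\eta_0$. There are no initial discrepancies, so \eqref{removals} and (H) give
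\begin{equation}\label{JPhi}
 tJ(x)=\Phi(x,t)+O(t^2),\qquad t\to0 .
\end{equation}
At $x=0$, there are additional discrepancies created at the origin. They are positive, and their net crossings of the bond $(0,1)$ are nonnegative. So
\begin{equation}\label{JPhi0}
 tJ(0)\ge\Phi(0,t)-O(t^2).
\end{equation}

If $U$ has derivative $u(x)-\frac12$ at $x$, then
\[
 \lim_{t\to0}\frac{\Phi(x,t)}t=\min_{|z|\le1}\Bigl\{z\bigl(u(x)-\tfrac12\bigr)+\tfrac14+\tfrac14z^2\Bigr\}=f(u(x)).
\]
Thus $J=f(u)$ almost everywhere, and in particular $J\le\frac14$. By \eqref{positive}, $a>0$ and $J(0)>0$. Since $J'=-au\le-aJ$, we have $J<\frac14$ on $(0,1]$.

If, on the other hand, $U$ has a local maximum at $x$, then $\Phi(x,t)=t/4$ for small $t$. By \eqref{JPhi}, $U$ therefore has no local maximum in $(0,1)$. So there is an $s\in[0,1]$ such that $U$ decreases on $[0,s]$ and increases on $[s,1]$. Up to a null set, this means that $u=\lo(J)$ on $(0,s)$ and $u=\hi(J)$ on $(s,1)$. Because $\lo(j)\le2j$,
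\begin{equation}\label{Jpos}
 J(x)\ge J(0)e^{-2ax}>0\qquad\text{for }x\in[0,s],
\end{equation}
so that $u>0$. Finally, if $0<s<1$, then $U$ has a local maximum at $0$, and \eqref{JPhi0} gives $J(0)=\frac14$.
\end{proof}

\subsection{The condition at the origin}
In this subsection, $0<\lambda<\infty$ and $\alpha=\lambda\br=\lim rN$.

\begin{lemma}\label{lem:compare}
Let $u$ be a limit point and $0\le k\le m$. Then
\begin{gather}
 j_+(k)-j_-(k)\ge J_+-J_-,\label{comp1}\\
 j_+(k)\in f\bigl([k,u_+]\bigr),\qquad j_-(k)\in f\bigl([k,u_-]\bigr).\label{comp2}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: local equilibrium.} Let $A\subseteq(0,1)$ be an interval, and average the stationary law over the shifts by the sites in $LA$. Since $\bk\to0$, every limit of these averages is translation invariant and stationary for the TASEP on $\Z$. By (L1), it has the form $\int\Ber(b)\,\gamma(\dd b)$. Its density and its current show that the means of $b$ and $f(b)$ under $\gamma$ are the averages over $A$ of $u$ and of $J=f(u)$. As $f$ is quadratic, the variance of $\gamma$ equals the variance of $u$ over $A$. Since $u$ is piecewise continuous, subdividing $A$ into short intervals shows that the averaged law converges to $|A|^{-1}\int_A\Ber(u(x))\,\dd x$.

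\emph{Step 2: negative discrepancies are rare.} Use the window coupling at $x=0$ with $\xi=\xi^k$, where $\xi_0$ is independent of $\eta_0$. The resetting clocks of $\eta$ ring at total rate $rN$, and the origin is occupied after each ring. We couple them with the source of $\xi$ so that unmatched rings occur at rate $|rN-\alpha|=o(1)$. Matched rings create no discrepancy at the origin.

For fixed $T$, the dynamics up to time $T$ near a typical site of $W$ converges to the basic coupling of two TASEPs. By Step~1 and \eqref{order}, the expected number of negative discrepancies in $W$ at time $T$ is therefore at most
\[
 L\Bigl(\int_{-3t}^{3t}\bigl(k-u(x)\bigr)^+\dd x+\varepsilon_T+o(1)\Bigr),
\]
where $\varepsilon_T\to0$ as $T\to\infty$. The integral is $o(t)$ as $t\to0$, because $k\le m$. Let $Z$ be the number of negative discrepancies that visit $W'$ during $[T,tL]$. Taking \eqref{removals} into account, we obtain
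\begin{equation}\label{rare}
 \limsup_{T\to\infty}\,\limsup_{L\to\infty}\,\E[Z]/L=o(t),\qquad t\to0 .
\end{equation}

\emph{Step 3: proof of \eqref{comp1}.} A reset of $\eta$ at a matched ring either comes with the creation of a particle in $\xi$, or destroys a negative discrepancy. By \eqref{currents} and \eqref{balance}, the expected numbers of resets and of creations during $[T,tL]$ are $tL(J_+-J_-)+o(L)$ and $tL(j_+(k)-j_-(k))+o(L)$, respectively. Now use \eqref{rare}.

\emph{Step 4: proof of \eqref{comp2}.} Fix $\theta\in(0,1)$. Average the law of $(\eta_\tau,\xi_\tau)$ over the times $\tau\in[0,tL]$ and over the shifts by the sites in $(0,\theta tL]$, and take a subsequential limit as $L\to\infty$. By Step~1, its first marginal is the average of $\Ber(u(x))$ over $x\in(0,\theta t)$. Its second marginal is translation invariant, is stationary for the TASEP, and dominates $\Ber(k)$. The numbers of jumps of $\xi$ from site $y$ and from site $0$ differ by at most $y$, so the current of the second marginal is within $\theta$ of $j_+(k)$. By \eqref{rare}, the density of negative discrepancies is at most $o(t)/(\theta t)$.

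Let $t\to0$ and then $\theta\to0$, again along subsequences. We arrive at a coupling under which $\xi\le\eta$ almost surely, $\eta$ has law $\Ber(u_+)$, and $\xi$ has a law $\int\Ber(b)\,\gamma(\dd b)$ that dominates $\Ber(k)$ and satisfies $\int f\,\dd\gamma=j_+(k)$. By the law of large numbers, $\gamma$ is concentrated on $[k,u_+]$. So $j_+(k)$ lies in the interval $f([k,u_+])$. The same argument with the sites in $[-\theta tL,0)$ gives the claim for $j_-(k)$.
\end{proof}

\begin{corollary}\label{cor:defect}
Every limit point satisfies \eqref{defect}.
\end{corollary}

\begin{proof}
Take $k=m$ in Lemma~\ref{lem:compare}. If $s=1$, then $m=u_-<u_+\le\frac12$, and \eqref{comp2} gives $j_-(m)=J_-$ and $j_+(m)\le J_+$. If $s<1$, then $\frac12\le m=u_+<u_-$, and \eqref{comp2} gives $j_+(m)=J_+$ and $j_-(m)\ge J_-$. In both cases, \eqref{comp1} turns the inequality into an equality.
\end{proof}

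\subsection{Completing the proof}
We know by now that limit points are admissible and obey a condition at the origin. To compare two of them, we use the mass as the space coordinate. For an admissible $u$ of mass $\br$, define $\hat u$ on $(0,1)$ by $\hat u(y)\coloneqq u(x)$, where $y=\br^{-1}\int_0^xu$. Then $\hat u$ determines $u$, and
\begin{equation}\label{hat}
 J_+-J_-=a\br,\qquad f(\hat u(y))=(1-y)J_++yJ_-,\qquad\int_0^1\frac{\dd y}{\hat u(y)}=\frac1{\br}.
\end{equation}

\begin{lemma}\label{lem:unique}
Let $u$ and $u^*$ be admissible of mass $\br$, and mark the parameters of $u^*$ by a star. Then $u=u^*$ in each of the following cases:
\begin{enumerate}
\item $J_+=J_+^*$ and $J_-=J_-^*$;
\item $s=1$, $J_+\le J_+^*$, and $J_-\le J_-^*$;
\item $s^*=0$, $J_+\ge J_+^*$, and $J_-\ge J_-^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the last identity in \eqref{hat}, it suffices to show that $\hat u$ and $\hat u^*$ are ordered. In case (1), $f(\hat u)=f(\hat u^*)$, and the profile that switches first from $\lo$ to $\hi$ is the larger one. In case (2), $\hat u=\lo(f(\hat u))\le\lo(f(\hat u^*))\le\hat u^*$. In case (3), $\hat u\le\hi(f(\hat u))\le\hi(f(\hat u^*))=\hat u^*$.
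\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}~A]
Let $\lambda=\infty$. Then $J_{L-1}\le\P(\eta(0)=0)=\bk/r\to0$, so every limit point has $J_-=0$. Consider two admissible profiles of mass $\br$ with $J_-=J_-^*=0$ and, say, $J_+^*\le J_+$. If $J_+^*=J_+$, they agree by Lemma~\ref{lem:unique}~(1). Otherwise $J_+^*<\frac14$, so that $s^*\in\{0,1\}$. As \eqref{Jpos} rules out $s^*=1$, case (3) applies. Hence there is only one such profile.

Let $\lambda=0$ and fix $T>0$. Couple $\eta$ with the TASEP on the ring without resetting, started from $\eta_0$. The expected number of resets up to time $TL$ is at most $rNTL=o(L)$, and each creates at most two discrepancies. So both processes have asymptotically the same empirical measure at time $TL$.

Every sequence of deterministic initial states has a subsequence with a limiting profile. By finite speed of propagation and iteration over short times, (H) also holds on the ring. The entropy solution at time $T$ satisfies Oleinik's inequality $\partial_xu\ge-1/(2T)$, so, on the unit circle, it is within $1/(2T)$ of its mean $\br$. This bound does not depend on the initial state. Since $\eta_{TL}$ has the stationary law and $T$ is arbitrary, the claim follows.
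\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}~B]
Let $u^*$ be a limit point. By Proposition~\ref{prop:adm} and Corollary~\ref{cor:defect}, it is admissible of mass $\br$ and satisfies \eqref{defect}. Let $u$ be any profile with these properties and with $m\le m^*$. We claim that $u=u^*$. This proves both the uniqueness of the limit point and its characterisation.

If $m=m^*$, then Lemma~\ref{lem:unique}~(1) applies. So let $m<m^*$. Lemma~\ref{lem:compare}, applied to $u^*$ with $k=m$, gives
\[
 J_+-J_-\ge J_+^*-J_-^*\qquad\text{and}\qquad J_\pm\in f\bigl([m,u_\pm^*]\bigr).
\]
If $m<\frac12$, then $s=1$ and $\br<\frac12$. Hence $s^*>0$ and $u_+^*\le\frac12$. It follows that $J_+\le J_+^*$, and then that $J_-\le J_-^*$, so case (2) applies. If $m\ge\frac12$, then $m^*>\frac12$ and thus $s^*=0$. Since $f$ decreases on $[m,1]$, we have $J_\pm\ge J_\pm^*$, and case (3) applies.
\end{proof}

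For Part~C, we show that rare vacancies are negatively correlated next to the source.

\begin{lemma}\label{lem:twopoint}
Let $h\coloneqq1-k$ and $q\coloneqq1/(1+\alpha)$. Then
\[
 \nu_k\bigl(\xi(-1)=\xi(0)=0\bigr)\le\tfrac12q^2(1+q)h^2+7h^3 .
\]
\end{lemma}

\begin{proof}
The reflected vacancies $\zeta(x)\coloneqq1-\xi(-x)$ form a TASEP whose particles move to the right and are killed at rate $\alpha$ at the origin. Under $\nu_k$, they are dominated by $\Ber(h)$. So any two distinct sites are both occupied with probability at most $h^2$, and any three with probability at most $h^3$.

For $x<y$, put $\chi(x,y)\coloneqq\E_{\nu_k}[\zeta(x)\zeta(y)]$, and let $\iota$ be $1$ if $y>x+1$ and $0$ otherwise. In the stationarity equation for $\chi(x,y)$, we drop the exclusion factors. This increases the gain terms, and changes each of the at most two hopping losses by at most $h^3$. Thus
\[
 \bigl(1+\iota+\alpha\mathbf 1_{\{0\in\{x,y\}\}}\bigr)\chi(x,y)\le\chi(x-1,y)+\iota\,\chi(x,y-1)+2h^3 .
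\]
For $\sigma_y\coloneqq\sup_{x\le-2}\chi(x,y)$, this gives $(2+\alpha)\sigma_0\le\sigma_0+h^2+2h^3$ and $2\sigma_1\le\sigma_1+\sigma_0+2h^3$. Hence $\sigma_0\le qh^2+2h^3$ and $\sigma_1\le qh^2+4h^3$. Three further applications yield
\begin{align*}
 \chi(-1,0)&\le q\,(\sigma_0+2h^3)\le q^2h^2+4h^3,\\
 \chi(-1,1)&\le\tfrac12\bigl(\sigma_1+\chi(-1,0)+2h^3\bigr)\le\tfrac12q(1+q)h^2+5h^3,\\
 \chi(0,1)&\le q\,\bigl(\chi(-1,1)+2h^3\bigr)\le\tfrac12q^2(1+q)h^2+7h^3.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}~C]
Since $f(b)\le1/b-1$, \eqref{hat} gives $J_++J_-\le2(1/\br-1)$. For $\br>\frac89$, we thus have $J_+<\frac14$, and therefore $s=0$. Moreover, $h\coloneqq1-m=\lo(J_+)$ is positive and tends to $0$ as $\br\to1$.

Put $p\coloneqq\nu_m(\xi(0)=0)\le h$ and $\chi\coloneqq\nu_m(\xi(-1)=\xi(0)=0)$. By \eqref{defect} and \eqref{balance},
\[
 J_-=p-\chi\qquad\text{and}\qquad h(1-h)=J_+=J_-+\alpha p .
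\]
In particular, $p\ge qh(1-h)$, and Lemma~\ref{lem:twopoint} gives
\[
 p^2-\chi\ge\tfrac12q^2(1-q)h^2-9h^3 .
\]
As $\br\to1$, we have $q\to1/(1+\lambda)\in(0,1)$. So the right-hand side is positive for all $\br$ close enough to $1$. Then $J_->f(p)$, whence $1-u_-=\lo(J_-)>p$. Finally, $a\br=J_+-J_-=\alpha p$, so that $a=\lambda p<\lambda(1-u_-)$.
\end{proof}

\begin{remark}
The proof shows that, in the high-density phase, \eqref{PPZ} holds precisely if $\xi(-1)$ and $\xi(0)$ are uncorrelated under $\nu_m$. We have determined the sign of this correlation only for densities near $1$. In particular, we make no claim about the location of the phase boundaries computed in \cite{PPZ21} for $0<\lambda<\infty$.
\end{remark}

\section{An application}\label{S6}

We return to the symmetric process on the ring and derive the stationary profiles predicted in \cite{MR21,PPZ21}. The relevant scale for $r$ is now diffusive.

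\begin{corollary}\label{cor:ring}
Consider the symmetric exclusion process with local resetting on the ring, and let $\lambda\in[0,\infty]$. In both statements, $\beta\coloneqq0$ if $\lambda=0$.
\begin{enumerate}
\item Let $N/L\to\br\in(0,1)$ and $rL^2\to\lambda$. For $\lambda>0$, let $\beta>0$ solve $\br\,\frac\beta2\coth\frac\beta2=1-\beta^2/\lambda$. Then $rL^2(1-\rho(0))\to\beta^2$ and, uniformly in $x\in[0,1)$,
\[
 \rho(\lfloor Lx\rfloor)\longrightarrow\br\,\frac{\beta/2}{\sinh(\beta/2)}\cosh\bigl(\beta(\tfrac12-x)\bigr),
\]
where the limit is read as $\br$ if $\beta=0$.
\item Let $N\to\infty$, $N/L\to0$, and $rN^2\to\lambda$. For $\lambda>0$, let $\beta>0$ solve $\frac\beta2=1-\beta^2/\lambda$. Then $rN^2(1-\rho(0))\to\beta^2$, and $\rho(\lfloor Ny\rfloor)\to\frac\beta2e^{-\beta|y|}$ for every $y\in\R$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $a=2(\cosh\theta-1)$ with $\theta>0$, one has
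\[
 g_a(x)=\tanh(\theta/2)\,\frac{\cosh\bigl(\theta(L/2-x)\bigr)}{\sinh(\theta L/2)},\qquad0\le x\le L-1,
\]
because this function has total mass $1$ and is annihilated by $a-\Delta$ away from the origin. For $M\in\{N,N+1\}$, Eq.~\eqref{aM} becomes
\begin{equation}\label{theta}
 M\tanh(\theta/2)\coth(\theta L/2)=1-2(\cosh\theta-1)/r .
\end{equation}
In particular, $N\tanh(\theta/2)\le1$, so $\theta N$ stays bounded, and $\theta^2\le r$.

In case (1), it follows that $\theta L\to0$ if $\lambda=0$. If $\lambda>0$, every limit of $\theta L$ solves the equation for $\beta$, which has a unique solution by monotonicity. In case (2), the inequality $1\le\coth z\le1+1/z$ shows that the left-hand side of \eqref{theta} is $\theta N/2+o(1)$, and $\theta N\to\beta$ follows in the same way. This gives the asserted limits with $a_N$ and $a_{N+1}$ in place of $r(1-\rho(0))$, and with $v=Ng_{a_N}$ in place of $\rho$. Theorem~\ref{thm:sym}~B transfers them to $\rho$.
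\end{proof}

\begin{remark}
For fixed $r$ and positive density, the limit profile is $\cosh(\beta(\frac12-x))/\cosh(\beta/2)$ with $\br\beta=2\tanh(\beta/2)$. It does not depend on $r$, and the origin is vacant with probability asymptotic to $\beta^2/(rL^2)$. This profile and the exponent $2$ are the main predictions of \cite{MR21}. By \eqref{hoeff}, the profile also describes a typical configuration.
\end{remark}

\section{Appendix: A technical lemma}

The following bound was used for \eqref{positive} and for Lemma~\ref{lem:slow}.

\begin{lemma}\label{lem:refill}
For the TASEP with local resetting and any initial state, the expected time of the $(L-N)$-th refill is at most $CL/\min(1,rN)$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
For $0\le x\le L$, let $H_t(x)$ be the number of refills up to time $t$ plus the number of vacancies in $\{0,\dots,x-1\}$ at time $t$. For $1\le x\le L-1$, a ring of the bond $(x-1,x)$ replaces $H(x)$ by $\min\{H(x+1),H(x-1)+1\}$. A ring of one of the $N$ resetting clocks replaces $H(0)$ by $H(1)$, and does not decrease any other value. A ring of the bond $(L-1,0)$ does not decrease any value.

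The two replacement rules are monotone. Hence $H$ dominates the function $\widetilde H$ that has the same initial value and is updated by these two rules only. Now $\widetilde H$ describes $L-N$ vacancies that perform a TASEP to the left on the segment $\{0,\dots,L-1\}$ and are deleted from site $0$ at rate $rN$, and $\widetilde H(0)$ counts the deletions. So it suffices to bound the time of the last deletion.

The $i$-th vacancy from the left can leave site $x$ as soon as it has arrived there and, if $x\geq1$, vacancy $i-1$ has passed site $x-1$. It then waits for an independent exponential time of rate at least $\mu\coloneqq\min(1,rN)$. Tracing these two constraints backwards shows that the time $\tau$ of the last deletion is the maximum of at most $2^{3L}$ sums, each of at most $3L$ independent waiting times. Therefore $\E[e^{\mu\tau/2}]\le2^{3L}\cdot2^{3L}$, and Jensen's inequality gives $\E[\tau]\le12L(\log2)/\mu$.
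\end{proof}

\end{document}
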